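# A nonlinear quantum MacMahon Master Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cartier–Foata, quantum and Koszul versions of MacMahon's Master Theorem concern linear substitutions. We remove the linearity hypothesis. For $q$-commuting power series $g_1,\dots,g_r$ with noncommuting coefficients, the sum $\sum_k[x^k]g^k$ is the inverse of an explicit alternating sum of quantum minors of divided differences. The resulting inversion formula contains the quantum Master Theorem, Good's multivariable Lagrange formula and Gessel's noncommutative Lagrange formula. We prove a version for every finitely generated connected graded algebra. We also prove a strong weighted version, whose linear case contains the $(t,q)$-theorem of Foata and Han.

## 1. Introduction

### 1.1 Previous results

MacMahon's Master Theorem [21] says that $\sum_k[x^k]\,g_1^{k_1}\cdots g_r^{k_r}=1/\det(\delta_{ij}-a_{ij})$ for linear forms $g_i=\sum_j a_{ij}x_j$ with commuting coefficients. It has been extended in two directions.

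**Linear substitutions with noncommuting coefficients.** Cartier and Foata [5] assumed only that entries in different rows commute. Garoufalidis, Lê and Zeilberger [9] treated right-quantum matrices. Foata and Han proved *strong* forms, in which the identity is reached by an explicit reduction system, for the right-quantum algebra [8] and for a $(t,q)$-weighted Cartier–Foata algebra [7, Theorem 2F$q$].

Konvalinka and Pak [19] proved the multiparameter version. Hai and Lorenz [15] treated Koszul algebras. The $N$-Koszul case is due to Etingof and Pak [6] for antisymmetrizer algebras and to Hai, Kriegk and Lorenz [14] in general. Later variants and proofs, such as [16, 17, 18], are also linear.

**Nonlinear substitutions.** Good [13] proved that, for $g_i\in z_iK[[x_1,\dots,x_r]]$ and the solution $v$ of $v=g(v)$,
$$\sum_k[x^k]\,f\,g^k=\frac{f(v)}{\det(\delta_{ij}-\partial_jg_i(v))}.$$
Here everything commutes. Gessel [12] allowed noncommuting coefficients in one variable; see also [4, 22]. Tree expansions for inversion in free variables appear in [1], and $q$-Lagrange formulas in [10, 11, 20].

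Konvalinka and Pak remark that "no reasonable generalizations of the Master Theorem followed" from the noncommutative and $q$-Lagrange formulas [19, Introduction]. We give a theorem that joins the two directions.

### 1.2 Conventions

Let $K$ be a field. Let $R$ be a $K$-algebra with ideals $R=F^0\supseteq F^1\supseteq\cdots$ such that $F^aF^b\subseteq F^{a+b}$ and $R=\varprojlim R/F^n$. An example is $R_0[[z]]$ for any algebra $R_0$. A family tending to $0$ in $R$ can be summed in any order.

A *graded space* is $X=\bigoplus_{n\ge0}X_n$ with every $X_n$ finite-dimensional. Bases are homogeneous, and $[e]$ denotes the coefficient of the basis element $e$. Put $R[[X]]=\prod_nR\otimes X_n$, and define $F^N[[X]]$ likewise. Elements of $R$ commute with elements of $X$. In any product, coefficients from $R$ are multiplied in the order written.

### 1.3 The main theorem

Fix $q_{ij}\in K^\times$ for $1\le i<j\le r$. Let $A$ be generated by $x_1,\dots,x_r$ with relations $x_jx_i=q_{ij}x_ix_j$. It has the basis $x^m=x_1^{m_1}\cdots x_r^{m_r}$, $m\in\mathbb N^r$. Consider power series
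$$g_i=\sum_{m\in\mathbb N^r}a_{i,m}x^m,\qquad a_{i,m}\in F^1 .$$
Constant terms are allowed. Our hypothesis is
$$g_jg_i=q_{ij}\,g_ig_j\qquad(i<j).\tag{1}$$
For linear forms, (1) says exactly that the coefficient matrix is right-quantum.

Put $g^k=g_1^{k_1}\cdots g_r^{k_r}$ and $G(k,m)=[x^m]g^k\in F^{|k|}$. Define
$$\mathrm{Bos}=\sum_kG(k,k).$$
There are unique families $(U_k)$ and $(V_k)$ tending to $0$ such that
$$U_0=V_0=1,\qquad U_k=\sum_mU_m\,G(k,m),\qquad V_k=\sum_mG(k,m)\,V_m.\tag{2}$$
Indeed, $G(k,m)\in F^1$ for $k\ne0$, so iterating (2) is a contraction.

Let $\Omega$ be generated by letters $x_i,y_i,\psi_i$ of degree one, with these relations:

- Letters with the same index commute, and $\psi_i^2=0$.
- For $i<j$ and $s,s'\in\{x,y,\psi\}$ we have $s_js'_i=q_{ij}s'_is_j$, except that $\psi_j\psi_i=-q_{ij}\psi_i\psi_j$.

The elements $x^a\psi_Jy^b$ form a basis, where $\psi_J=\psi_{j_1}\cdots\psi_{j_p}$ for $J=\{j_1<\dots<j_p\}$. Define the divided differences $D_j:R[[A]]\to R[[\Omega]]$ termwise by
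$$D_jx^m=y_1^{m_1}\cdots y_{j-1}^{m_{j-1}}\Big(\sum_{s+t=m_j-1}x_j^s\,\psi_j\,y_j^t\Big)x_{j+1}^{m_{j+1}}\cdots x_r^{m_r}.$$
Define a two-sided evaluation $R[[\Omega]]\to R$ by
$$\Big\langle\sum c_{a,J,b}\,x^a\psi_Jy^b\Big\rangle=\sum U_a\,c_{a,J,b}\,V_b .$$

For an arrangement $\sigma=\sigma_1\cdots\sigma_p$ of $J$, let $\operatorname{sgn}_q\sigma=\prod(-q_{\sigma_t\sigma_s})^{-1}$, the product being over $s<t$ with $\sigma_s>\sigma_t$. The usual quantum determinant is
$${\det}_q(b_{ij})_{i,j\in J}=\sum_\sigma \operatorname{sgn}_q\sigma\;b_{\sigma_1j_1}\cdots b_{\sigma_pj_p}.$$
Define
$$\mathrm{Ferm}=\sum_{J\subseteq\{1,\dots,r\}}(-1)^{|J|}\,\big\langle{\det}_q(D_jg_i)_{i,j\in J}\big\rangle .$$
None of these definitions uses (1).

**Theorem 1.** *Assume (1).*

*(a)* $\mathrm{Ferm}\times\mathrm{Bos}=\mathrm{Bos}\times\mathrm{Ferm}=1$.

*(b) For every $m\in\mathbb N^r$,*
$$\sum_k[x^k]\,x^mg^k=V_m\,\mathrm{Ferm}^{-1},\qquad \sum_k[x^k]\,g^kx^m=\mathrm{Ferm}^{-1}\,U_m .$$

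*(c) Suppose all $q_{ij}=1$, and put $v_i=V_{e_i}$, $u_i=U_{e_i}$. Then the $v_i$ commute with each other, the $u_i$ commute with each other, $V_m=v^m$ and $U_m=u^m$. Thus $v$ and $u$ are the right and left fixed points of $g$:*
$$v_i=\sum_m a_{i,m}v^m,\qquad u_i=\sum_m u^ma_{i,m}.$$
*Moreover $u_i\,\mathrm{Ferm}=\mathrm{Ferm}\,v_i$.*

Three special cases were known.

- **Linear $g$.** Then $U_k=V_k=0$ for $k\ne0$, and $D_jg_i=a_{ij}\psi_j$. Part (a) is the quantum Master Theorem of [9, 19].
- **$R$ commutative and all $q_{ij}=1$.** Then $u=v$ and $\mathrm{Ferm}=\det(\delta_{ij}-\partial_jg_i(v))$. Part (b) is Good's formula.
- **$r=1$.** Then (1) is empty and $\mathrm{Ferm}=1-\sum_{s,t}u^sa_{1,s+t+1}v^t$. Part (b) is a form of Gessel's formula.

To my knowledge, Theorem 1 is new for nonlinear $g$ in two or more variables with noncommuting coefficients, even in the Cartier–Foata case with all $q_{ij}=1$.

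We prove two further results. Theorem 2 removes both linearity and the Koszul hypothesis from the Koszul Master Theorem of [14, 15]. Theorem 3 extends the strong theorems of Foata and Han for the right-quantum and Cartier–Foata algebras to substitutions of any degree. We do not treat the contextual algebra of [7].

Taking traces on an exact complex is the method of Hai and Lorenz. We apply it to a resolution of $A$ as a *bimodule*, as in proofs of Lefschetz formulas. The trace then factors as $\mathrm{Bos}\times\mathrm{Ferm}\times\mathrm{Bos}$, and no two elements of $R$ ever have to be exchanged.

## 2. Traces

Let $X,Y$ be graded spaces. Call a $K$-linear map $\Psi:X\to R[[Y]]$ *small* if, for each $N$, we have $\Psi(X_n)\subseteq F^N[[Y]]$ for all large $n$. If $Y=X$, its trace is $\operatorname{Tr}\Psi=\sum_e[e]\Psi(e)$. This sum converges and does not depend on the basis. Homogeneous $K$-linear maps are extended termwise to series.

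**Lemma 1.** *Let $\Psi:X\to R[[Y]]$ be small, and let $\kappa:Y\to X$ be $K$-linear and homogeneous of degree $s\geq0$. Then $\kappa\Psi$ and $\Psi\kappa$ are small and have the same trace.*

*Proof.* Smallness is clear. Both traces equal $\sum([e]\kappa e')([e']\Psi e)$, summed over basis elements $e\in X$ and $e'\in Y$ with $\deg e=\deg e'+s$. The first factor is a scalar, and the terms tend to $0$. ∎

**Lemma 2** (Hopf trace formula). *Let $\cdots\to X_0\to X_{-1}\to0$ be exact, with differential $d$ of degree $0$, and suppose $X=\bigoplus_pX_p$ is a graded space. Let $\Phi:X\to R[[X]]$ be small, preserve the homological degree $p$ and commute with $d$. Then $\sum_p(-1)^p\operatorname{Tr}(\Phi|X_p)=0$.*

*Proof.* Since $K$ is a field, there is a degree-preserving $K$-linear homotopy $h$ with $dh+hd=1$. Put $\theta_p=\operatorname{Tr}(\Phi dh|X_p)$ and $\theta_{-2}=0$. By Lemma 1,
$$\operatorname{Tr}(\Phi hd|X_p)=\operatorname{Tr}(d\Phi h|X_{p-1})=\theta_{p-1}.$$
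So $\operatorname{Tr}(\Phi|X_p)=\theta_p+\theta_{p-1}$. The lowest degree occurring in $X_p$ tends to infinity with $p$, so $\theta_p\to0$. The alternating sum therefore telescopes to $0$. ∎

## 3. Arbitrary graded algebras

In this section $A=K\oplus A_+$ is any finitely generated connected graded algebra. Let
$$g:A\to R[[A]]$$
be a unital algebra homomorphism with $g(A_+)\subseteq F^1[[A]]$. It need not preserve degrees. If $A$ is generated in degrees at most $\delta$, then
$$g(A_n)\subseteq F^{\lceil n/\delta\rceil}[[A]].\tag{3}$$
So $g$ is small, and $\mathrm{Bos}:=\operatorname{Tr}g\in1+F^1$ is invertible.

Write $g(f)=\sum_eg_{f,e}\,e$. As in (2), there are unique small linear maps $u,v:A\to R$ with
$$u(1)=v(1)=1,\qquad u(f)=\sum_eu(e)\,g_{f,e},\qquad v(f)=\sum_eg_{f,e}\,v(e).\tag{4}$$

Let $\cdots\to P_1\to P_0\to P_{-1}=A\to0$ be a resolution by graded free bimodules $P_p=A\otimes T_p\otimes A$, where $\bigoplus_pT_p$ is finite-dimensional in each degree. The minimal resolution is an example. It has $T_p\cong\operatorname{Tor}^A_p(K,K)$, which lies in degrees at least $p$.

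A *lift* of $g$ is a small map $\Phi$ on $\bigoplus_{p\ge-1}P_p$ that preserves $p$, commutes with $d$, equals $g$ on $P_{-1}$, and satisfies
$$\Phi(a\,\omega\,b)=g(a)\,\Phi(\omega)\,g(b)\qquad(a,b\in A).\tag{5}$$
For basis elements $t$ of $T_p$ and $a,b$ of $A$, put $c^{\,t}_{a,b}=[a\otimes t\otimes b]\,\Phi(1\otimes t\otimes1)$. Define
$$\mathrm{Ferm}(\Phi)=\sum_{p\ge0}(-1)^p\sum_{t,a,b}u(a)\,c^{\,t}_{a,b}\,v(b).$$

**Theorem 2.** *A lift exists, and every lift satisfies $\mathrm{Ferm}(\Phi)=\mathrm{Bos}^{-1}$. Moreover, for all $f\in A$,*
$$\operatorname{Tr}\big(b\mapsto f\,g(b)\big)=v(f)\,\mathrm{Bos},\qquad \operatorname{Tr}\big(b\mapsto g(b)\,f\big)=\mathrm{Bos}\;u(f).\tag{6}$$

*Proof.* **Step 1: existence.** Choose $h$ as in Lemma 2. Suppose $\Phi$ has been defined up to $P_{p-1}$. For $t\in T_p$ put $\Phi(t)=h\Phi(dt)$, and extend by (5). Since $d\Phi(dt)=0$, we get $d\Phi(t)=\Phi(dt)$. By (5), $d\Phi=\Phi d$ on all of $P_p$.

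By induction on $p$, using (3) and (5), $\Phi$ sends elements of degree $n$ to series with coefficients in $F^{\lceil n/\delta\rceil}$. So $\Phi$ is small.

**Step 2: proof of (6).** Call the two traces $M(f)$ and $L(f)$, respectively. Let $f$ be homogeneous. Only basis elements $b$ with $\deg b\ge\deg f$ contribute to either trace, so $M$ and $L$ are small by (3).

Apply Lemma 1 to $g$ and left multiplication by $f$:
$$M(f)=\operatorname{Tr}\big(b\mapsto g(fb)\big)=\operatorname{Tr}\big(b\mapsto g(f)g(b)\big)=\sum_eg_{f,e}\,M(e).$$
The last step interchanges the sums over $b$ and $e$. This is allowed because nonzero terms have $\deg e\le\deg b$ and lie in $F^{\lceil\deg b/\delta\rceil}$. Right multiplication by $f$ gives, in the same way,
$$L(f)=\operatorname{Tr}\big(b\mapsto g(b)g(f)\big)=\sum_eL(e)\,g_{f,e}.$$
Also $M(1)=L(1)=\mathrm{Bos}$. Hence $\mathrm{Bos}^{-1}L$ and $M\,\mathrm{Bos}^{-1}$ satisfy (4). By uniqueness they equal $u$ and $v$.

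**Step 3: the Master identity.** By (5), the diagonal entry of $\Phi$ at the basis element $\alpha\otimes t\otimes\beta$ is
$$\sum_{a,b}\big([\alpha]\,g(\alpha)a\big)\;c^{\,t}_{a,b}\;\big([\beta]\,b\,g(\beta)\big).$$
Nonzero terms have $\deg a\le\deg\alpha$ and $\deg b\le\deg\beta$, and they tend to $0$ as $\deg\alpha+\deg t+\deg\beta\to\infty$. We may therefore sum over $\alpha$ and $\beta$ first:
$$\operatorname{Tr}(\Phi|P_p)=\sum_{t,a,b}L(a)\,c^{\,t}_{a,b}\,M(b)=\mathrm{Bos}\,\Big(\sum_{t,a,b}u(a)\,c^{\,t}_{a,b}\,v(b)\Big)\,\mathrm{Bos}.$$
Lemma 2 now gives $\mathrm{Bos}=\mathrm{Bos}\times\mathrm{Ferm}(\Phi)\times\mathrm{Bos}$. Since $\mathrm{Bos}$ is invertible, the theorem follows. ∎

**The linear $N$-Koszul case.** Here the spaces $T_p$ of the minimal resolution are the usual Koszul subspaces of tensor powers of $A_1$ [2]. If $g$ is linear, applying it to every tensor factor gives a lift, and $u,v$ vanish on $A_+$. So $\mathrm{Bos}^{-1}=\sum_p(-1)^p\operatorname{Tr}(g|T_p)$, which is the Koszul Master Theorem of [14, 15].

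**Free variables.** Let $A=K\langle x_1,\dots,x_r\rangle$ and $g(x_i)=\sum_wa_{i,w}\,w$, summed over all words $w$. No relations on the $a_{i,w}\in F^1$ are needed. Use the resolution $0\to A\otimes A_1\otimes A\to A\otimes A\to A\to0$, with $d(1\otimes x_i\otimes1)=x_i\otimes1-1\otimes x_i$. By telescoping, a lift is given by $\Phi(1\otimes1)=1\otimes1$ and
$$\Phi(1\otimes x_i\otimes1)=\sum_{w',j,w''}a_{i,w'x_jw''}\;w'\otimes x_j\otimes w''.$$
Theorem 2 gives
$$\Big(\sum_w[w]\,g(w)\Big)^{-1}=1-\sum_{i,w',w''}u(w')\,a_{i,w'x_iw''}\,v(w'').$$

## 4. Proof of Theorem 1

Return to the algebra $A$ of §1.3. Hypothesis (1) says that $x_i\mapsto g_i$ defines a homomorphism $g$ as in §3, and then $u(x^m)=U_m$ and $v(x^m)=V_m$. Parts (a) and (b) follow from Theorem 2 once we construct a lift with $\mathrm{Ferm}(\Phi)=\mathrm{Ferm}$.

### 4.1 The resolution

For $0\le j\le r$, let $\varepsilon_j:A\to\Omega$ be the homomorphism $f\mapsto f(y_1,\dots,y_j,x_{j+1},\dots,x_r)$. Let $\Omega_p$ be spanned by the $x^a\psi_Jy^b$ with $|J|=p$. Under the action $f\cdot\omega\cdot f'=\varepsilon_0(f)\,\omega\,\varepsilon_r(f')$, it is a free $A$-bimodule on these $\psi_J$.

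Suppose first that all $q_{ij}=1$. Let $d$ be the odd derivation with $d\psi_i=x_i-y_i$ and $dx_i=dy_i=0$. Then $\Omega$ is the Koszul complex of the regular sequence $(x_i-y_i)$ in $K[x,y]$. It resolves $A$, with augmentation $x_i,y_i\mapsto x_i$. Since $D_jf=\psi_j(\varepsilon_{j-1}f-\varepsilon_jf)/(x_j-y_j)$, we have
$$dD_jf=\varepsilon_{j-1}f-\varepsilon_jf,\qquad D_j(ff')=\varepsilon_{j-1}(f)\,D_jf'+D_jf\;\varepsilon_j(f').\tag{7}$$

For general $q_{ij}$ we twist the product, in the spirit of the "$1=q$" principle of [8]. Give $x_i,y_i,\psi_i$ the multidegree $e_i$. Multiply the product of elements of multidegrees $m$ and $n$ by the bicharacter
$$\chi(m,n)=\prod_{i<j}q_{ij}^{\,m_jn_i}.$$
The twisted algebras are the algebras $A$ and $\Omega$ of §1.3: the relations hold, and the ordered monomials, which span the presented algebras, are linearly independent. A product written in weakly increasing order of indices is unchanged by the twist, so $D_j$ and $\varepsilon_j$ are the same linear maps as before.

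These maps, $d$ and the augmentation all preserve multidegree. Hence $d$ is still an odd derivation, $\Omega$ is still a free bimodule resolution of $A$, and (7) still holds. Finally, (7) extends to $f,f'\in R[[A]]$, because $f$ stands to the left of $f'$ in every term.

### 4.2 The lift

For $f_1,\dots,f_p\in R[[A]]$ put
$$\{f_1,\dots,f_p\}=\sum_{j_1<\dots<j_p}D_{j_1}f_1\cdots D_{j_p}f_p ,$$
and let the empty bracket be $1$. This is a form of the comparison map from the bar resolution to the Koszul resolution [23, 24]. We prove the property we need.

**Lemma 3.** *For $p\ge1$,*
$$\begin{aligned}d\{f_1,\dots,f_p\}={}&\varepsilon_0(f_1)\{f_2,\dots,f_p\}+\sum_{s=1}^{p-1}(-1)^s\{f_1,\dots,f_sf_{s+1},\dots,f_p\}\\&+(-1)^p\{f_1,\dots,f_{p-1}\}\,\varepsilon_r(f_p).\end{aligned}$$

*Proof.* The derivation $d$ acts on the $s$-th factor with sign $(-1)^{s-1}$. Call the other indices $k_1<\dots<k_{p-1}$, and put $k_0=0$, $k_p=r+1$. By (7), the sum over $k_{s-1}<j_s<k_s$ telescopes, and the $s$-th factor becomes
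$$\varepsilon_{k_{s-1}}(f_s)-\varepsilon_{k_s-1}(f_s).$$
This also holds when the range of $j_s$ is empty.

For $1\le s<p$, combine the second term from position $s$ with the first term from position $s+1$. In those two positions they give
$$(-1)^s\big(\varepsilon_{k_s-1}(f_s)\,D_{k_s}f_{s+1}+D_{k_s}f_s\;\varepsilon_{k_s}(f_{s+1})\big)=(-1)^sD_{k_s}(f_sf_{s+1}).$$
The first term from position $1$ and the second term from position $p$ remain. They give the two outer terms of the formula. ∎

Define
$$\Phi(\psi_J)=\sum_\sigma\operatorname{sgn}_q\sigma\;\{g_{\sigma_1},\dots,g_{\sigma_p}\},$$
where $\sigma$ runs over the arrangements of $J$, and extend by (5). The coefficients of $\Phi(x^a\psi_Jy^b)$ lie in $F^{|a|+|J|+|b|}$, so $\Phi$ is small. It is compatible with the augmentation because $\Phi(1)=1$.

Apply Lemma 3 to $\Phi(\psi_J)$. In the $s$-th middle term, pair the two arrangements that differ by exchanging letters $i<j$ in positions $s$ and $s+1$. Their sum has the entry $g_ig_j-q_{ij}^{-1}g_jg_i$, which vanishes by (1). Grouping the outer terms by the first or last letter of $\sigma$ gives
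$$d\Phi(\psi_J)=\sum_{i\in J}\Big(\lambda_i\,\varepsilon_0(g_i)\,\Phi(\psi_{J\setminus i})+(-1)^p\lambda_i'\,\Phi(\psi_{J\setminus i})\,\varepsilon_r(g_i)\Big),\tag{8}$$
where $\lambda_i=\prod_{k\in J,\,k<i}(-q_{ki})^{-1}$ and $\lambda'_i=\prod_{k\in J,\,k>i}(-q_{ik})^{-1}$.

The derivation of (8) used only (1), so it also applies with $x_i$ in place of $g_i$. In that case $\{x_{\sigma_1},\dots,x_{\sigma_p}\}$ is $\psi_J$ if $\sigma$ is increasing, and $0$ otherwise. Thus
$$d\psi_J=\sum_{i\in J}\big(\lambda_i\,x_i\,\psi_{J\setminus i}+(-1)^p\lambda_i'\,\psi_{J\setminus i}\,y_i\big).$$
Comparison with (8) gives $d\Phi(\psi_J)=\Phi(d\psi_J)$. So $\Phi$ is a lift.

The part of $\Phi(\psi_J)$ involving $\psi_J$ comes from the choice $\{j_1,\dots,j_p\}=J$ in the brackets. It equals $\det_q(D_jg_i)_{i,j\in J}$. Hence $\mathrm{Ferm}(\Phi)=\mathrm{Ferm}$, which proves (a) and (b).

### 4.3 Proof of (c)

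Let all $q_{ij}=1$. We show by induction on $N$ that $V_{k+l}\equiv V_kV_l\pmod{F^N}$ for all $k,l$. This is trivial for $N=0$, and also for $k=0$.

Assume it for $N$. Then the $V$'s commute modulo $F^N$. For $k\ne0$ we have $G(k,m)\in F^1$, so modulo $F^{N+1}$,
$$\begin{aligned}V_{k+l}&=\sum_{m,n}G(k,m)G(l,n)V_{m+n}\equiv\sum_{m,n}G(k,m)G(l,n)V_nV_m\\&=\sum_mG(k,m)V_lV_m\equiv\sum_mG(k,m)V_mV_l=V_kV_l .\end{aligned}$$
Thus $V_{k+l}=V_kV_l$. Since $x^m$ is central, the two sums in (b) agree, so $U_m=\mathrm{Ferm}\,V_m\,\mathrm{Ferm}^{-1}$. This gives the assertions about $U$. The fixed point equations are (2) with $k=e_i$. ∎

## 5. The strong form

Fix $\ell\ge1$, and let $W$ be the set of nonincreasing words of length $\ell$ in the letters $0,1,\dots,r$. Identify $w\in W$ with the vector $m\in\mathbb N^r$ that counts its nonzero letters. Then the $x^w$ are the monomials of degree at most $\ell$.

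Work in the free algebra on *biletters* $a_{i,w}$, completed with respect to length. Its monomials are called *biwords*. Put $g_i=\sum_{w\in W}a_{i,w}x^w$, and define $\mathrm{Bos}$ and $\mathrm{Ferm}$ as in §1.3. We use two reduction systems.

**The right-quantum system $S_\ell$.** Put $\rho_{ij}=g_jg_i-q_{ij}g_ig_j$ for $i<j$. For $|n|\le2\ell$, the coefficient $[x^n]\rho_{ij}$ contains exactly one biword $a_{j,w}a_{i,w'}$ whose concatenation $ww'$ is nonincreasing. Its coefficient is $\chi(w,w')\neq0$. Solve $[x^n]\rho_{ij}=0$ for this biword, and take the result as a rule.

**The Cartier–Foata system $C_\ell$.** For $i<j$ and all $w,w'\in W$, take the rule
$$a_{j,w}\,a_{i,w'}\longrightarrow q_{ij}\,\frac{\chi(w',w)}{\chi(w,w')}\;a_{i,w'}\,a_{j,w}.$$

Given scalars $t_{i,w}\in K$, let $\mathrm{Bos}_t$ and $\mathrm{Ferm}_t$ be obtained by the substitution $a_{i,w}\mapsto t_{i,w}a_{i,w}$.

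**Theorem 3.** *Both systems terminate, and the fully reduced form $[E]$ of an expression $E$ does not depend on the order of the reductions. In particular, the irreducible biwords form a basis of each quotient algebra. For all $\ell$ and all weights $t_{i,w}$,*
$$[\mathrm{Ferm}\times\mathrm{Bos}]_{S_\ell}=1,\qquad[\mathrm{Ferm}_t\times\mathrm{Bos}_t]_{C_\ell}=1 .$$

*Proof.* Order biwords of equal length lexicographically, first by the sequence of indices $i$ and then by the concatenation of the words $w$. This order is compatible with multiplication. Each rule replaces a biword by smaller ones, and there are finitely many biwords of each length. So both systems terminate.

We use Bergman's Diamond Lemma [3, Theorem 1.2]. It gives uniqueness of reduced forms, and the basis statement, provided the following holds for each overlap $\omega$ of two rules: the two one-step reductions of $\omega$ differ by a linear combination of multiples of relations whose leading biwords are smaller than $\omega$.

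Every overlap has the form $\omega=a_{k,w}a_{j,w'}a_{i,w''}$ with $k>j>i$. In $C_\ell$, both ways of sorting $\omega$ exchange the same three pairs, so they give the same result.

In $S_\ell$, the word $ww'w''$ is nonincreasing. Let $n\in\mathbb N^r$ count its nonzero letters. Then $\omega$ is the largest biword with indices $i,j,k$ and total content $n$. Direct expansion gives
$$\rho_{jk}g_i-q_{ij}\rho_{ik}g_j+q_{ik}q_{jk}\rho_{ij}g_k=g_k\rho_{ij}-q_{jk}g_j\rho_{ik}+q_{ij}q_{ik}g_i\rho_{jk}.$$
The coefficient of $x^n$ in this identity is a linear dependence among products of a relation and a biletter. Exactly one product on each side has leading biword $\omega$, and $\omega$ has the same nonzero coefficient in both. These two products correspond to the two reductions of $\omega$. All the other products have smaller leading biwords. This is Bergman's condition.

In the quotient by $S_\ell$, hypothesis (1) holds by construction. The rules of $C_\ell$ say that
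$$(a_{j,w}x^w)(a_{i,w'}x^{w'})=q_{ij}(a_{i,w'}x^{w'})(a_{j,w}x^w).$$
So in that quotient (1) holds term by term, for any weights.

Apply Theorem 1 to the two completed quotients. Every homogeneous component of $\mathrm{Ferm}\times\mathrm{Bos}-1$, respectively $\mathrm{Ferm}_t\times\mathrm{Bos}_t-1$, lies in the ideal of relations. It therefore reduces to $0$. ∎

To recover [7], take $\ell=1$ and $q_{ij}=q$, and delete the biletters $a_{i,0}$. Then $S_1$ and $C_1$ become the systems $(SR_q)$ and $(SF_q)$ of that paper, and the first identity is its Theorem 2$q$. With $t_{i,j}=t$ for $j>i$ and $t_{i,j}=1$ otherwise, the second is its Theorem 2F$q$. (The factor printed there as $(-q)^{\operatorname{inv}\sigma}$ should read $(-q)^{-\operatorname{inv}\sigma}$, as the proof in [7] shows.)

## 6. Two examples

### 6.1 A quadratic substitution

Let $x_2x_1=qx_1x_2$, $g_1=a+b\,x_1x_2$ and $g_2=c+e\,x_1x_2$. Hypothesis (1) reads
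$$ca=q\,ac,\qquad eb=q\,be,\qquad cb+ea=q\,s,\quad\text{where } s=ae+bc .$$
We have $D_1(x_1x_2)=q^{-1}x_2\psi_1$ and $D_2(x_1x_2)=q^{-1}\psi_2y_1$. The $2\times2$ minor is a multiple of $be-q^{-1}eb=0$. By (2), $U_{(0,1)}=c+ace+\cdots$ and $V_{(1,0)}=a+bac+\cdots$. Hence
$$\mathrm{Ferm}=1-q^{-1}\big(U_{(0,1)}b+eV_{(1,0)}\big)=1-s-(acbe+beac)-\cdots.$$
Expanding $g_1g_2$ and $g_1^2g_2^2=q^{-1}(g_1g_2)^2$ directly gives
$$\mathrm{Bos}=1+s+(s^2+acbe+beac)+\cdots,$$
in agreement with Theorem 1. Without (1), the length-two part of $\mathrm{Ferm}\times\mathrm{Bos}$ is $s-q^{-1}(cb+ea)$. So the hypothesis cannot be dropped.

### 6.2 Systems of $q$-difference equations

Hypothesis (1) also has natural solutions in which coefficients of different $g_i$ do not commute.

Let $p_{ij}=p_{ji}\in K^\times$, and let $\tau_i$ be the automorphism $z_j\mapsto p_{ij}z_j$ of $K[[z_1,\dots,z_r]]$. Call a tuple of series $\varphi_i=\sum_m\varphi_{i,m}z^m$ *compatible* if $\varphi_i\,\tau_i(\varphi_j)=\varphi_j\,\tau_j(\varphi_i)$ for all $i,j$. For such a tuple define $\varphi^{[0]}=1$ and $\varphi^{[k+e_i]}=\varphi_i\,\tau_i(\varphi^{[k]})$. Examples are $z=(z_1,\dots,z_r)$, and $\varphi_i=\tau_i(H)/H$ for any invertible series $H$.

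**Corollary.** *For every compatible $\varphi$ there is a compatible $f$ with $f_i=z_i\sum_m\varphi_{i,m}f^{[m]}$. It satisfies $f^{[m]}=B_m/B_0$, where*
$$B_m=\sum_{k\ge m}\big([z^{k-m}]\varphi^{[k]}\big)\;\tau^{m-k}\big(z^{[k]}\big).$$

*Proof.* Let $R$ be the algebra of linear operators on $K[[z]]$ that do not lower the order of a series. Let $F^n$ consist of those that raise it by at least $n$. Identify a series with multiplication by it. Put $\eta_i=\tau_i^{-1}\circ z_i$ and $g_i=\eta_i\,\varphi_i(\tau_1x_1,\dots,\tau_rx_r)$, with commuting $x_i$.

The $\eta_i$ commute, and $\tau_j\eta_i=p_{ij}\eta_i\tau_j$. So compatibility of $\varphi$ gives $g_ig_j=g_jg_i$, and
$$g^k=\tau^{-k}\circ z^{[k]}\circ\varphi^{[k]}(\tau_1x_1,\dots,\tau_rx_r).$$
It follows that $\sum_k[x^k]x^mg^k=\tau^{-m}\circ B_m$. In particular $\mathrm{Bos}=B_0$.

By Theorem 1(c), $v_i=\sum_m\varphi_{i,m}\eta_i\tau^mv^m$. Iterating this equation from $0$ shows that $v_i=\tau_i^{-1}\circ f_i$ for series $f_i$. Since the $v_i$ commute, $f$ is compatible and $v^m=\tau^{-m}\circ f^{[m]}$. The equation for $v$ becomes the equation for $f$, and Theorem 1(b) gives $B_m=f^{[m]}B_0$. ∎

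For $r=1$ this is a $q$-Lagrange formula of the type found by Gessel [12] and Garsia [10].

## References

1. M. Anshelevich, E. G. Effros, M. Popa, Zimmermann type cancellation in the free Faà di Bruno algebra, arXiv:math/0504436.
2. R. Berger, N. Marconnet, Koszul and Gorenstein properties for homogeneous algebras, *Algebr. Represent. Theory* 9 (2006), 67–97.
3. G. M. Bergman, The diamond lemma for ring theory, *Adv. Math.* 29 (1978), 178–218.
4. C. Brouder, A. Frabetti, C. Krattenthaler, Non-commutative Hopf algebra of formal diffeomorphisms, *Adv. Math.* 200 (2006), 479–524.
5. P. Cartier, D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, Springer, 1969.
6. P. Etingof, I. Pak, An algebraic extension of the MacMahon Master Theorem, *Proc. Amer. Math. Soc.* 136 (2008), 2279–2288.
7. D. Foata, G.-N. Han, Specializations and extensions of the quantum MacMahon Master Theorem, arXiv:math/0603466.
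8. D. Foata, G.-N. Han, A basis for the right quantum algebra and the "1=q" principle, arXiv:math/0603463.
9. S. Garoufalidis, T. T. Q. Lê, D. Zeilberger, The quantum MacMahon Master Theorem, *Proc. Natl. Acad. Sci. USA* 103 (2006), 13928–13931.
10. A. M. Garsia, A q-analogue of the Lagrange inversion formula, *Houston J. Math.* 7 (1981), 205–237.
11. I. Gessel, D. Stanton, Applications of q-Lagrange inversion to basic hypergeometric series, *Trans. Amer. Math. Soc.* 277 (1983), 173–201.
12. I. Gessel, A noncommutative generalization and q-analog of the Lagrange inversion formula, *Trans. Amer. Math. Soc.* 257 (1980), 455–482.
13. I. J. Good, Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes, *Proc. Cambridge Philos. Soc.* 56 (1960), 367–380.
14. P. H. Hai, B. Kriegk, M. Lorenz, N-homogeneous superalgebras, *J. Noncommut. Geom.* 2 (2008), 1–51.
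15. P. H. Hai, M. Lorenz, Koszul algebras and the quantum MacMahon Master Theorem, *Bull. London Math. Soc.* 39 (2007), 667–676.
16. G.-N. Han, A right-quantum matrix-tree theorem, arXiv:2611.40123.
17. N. Jing, Y. Liu, J. Zhang, Quantum algebra of multiparameter Manin matrices, *J. Algebra* 655 (2024), 586–618.
18. N. Jing, Y. Liu, J. Zhang, Quantum super Manin matrices, arXiv:2510.04119.
19. M. Konvalinka, I. Pak, Non-commutative extensions of the MacMahon Master Theorem, *Adv. Math.* 216 (2007), 29–61.
20. C. Krattenthaler, Operator methods and Lagrange inversion: a unified approach to Lagrange formulas, *Trans. Amer. Math. Soc.* 305 (1988), 431–465.
21. P. A. MacMahon, *Combinatory Analysis*, vol. 1, Cambridge Univ. Press, 1915.
22. J.-C. Novelli, J.-Y. Thibon, Noncommutative symmetric functions and Lagrange inversion, arXiv:math/0512570.
23. A. V. Shepler, S. Witherspoon, Quantum differentiation and chain maps of bimodule complexes, *Algebra Number Theory* 5 (2011), 339–360.
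24. S. Witherspoon, G. Zhou, Gerstenhaber brackets on Hochschild cohomology of quantum symmetric algebras and their group extensions, *Pacific J. Math.* 283 (2016), 223–255.
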